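\documentclass[10pt,amssymb,preprint]{revtex4}
\usepackage{amsmath,amssymb,amsfonts,hyperref}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ot}{\otimes}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vac}{|\emptyset\rangle}
\newcommand{\stat}[1]{\par\medskip\noindent{\bf #1.}\ }
\newcommand{\pf}{\par\smallskip\noindent{\it Proof.}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}
\begin{document}

\title{Composability without postulated products: classification of reversibly interacting systems and the uniqueness of quantions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines how much of quantum mechanics follows from the composability principle when no products of observables are given in advance. We consider arbitrary finite dimensional convex state spaces, with unrestricted measurements, whose pure states are related by continuous reversible motions. We classify all composites of two such systems that are again of this kind and whose states are determined by local measurements. An interaction couples exactly one tensor factor of each system. The coupled pair is either standard complex quantum mechanics or a member of one of two other families, built from null vectors and from pure spinors. All Bell correlations are quantum. A system whose states fill a Minkowski cone can interact with another system only if the cone is four dimensional, that is, only if its states are real quantions. Finally, indecomposable systems that are closed under interacting composition obey standard quantum mechanics.
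\end{abstract}

\maketitle

\section{Introduction}
Why quantum mechanics uses complex numbers, and why its simplest system has the geometry of four dimensional Minkowski space, are basic questions in the axiomatization of physics. One answer is Grgin's theory of quantions \cite{Grgin}, reviewed by Moldoveanu \cite{Overview}. It starts from two products on the observables and demands that they survive composition. It then selects the algebra of quantions $M_2(\CC)$ by an internal complexification. Other answers start from states and probabilities \cite{Hardy,MM,CDP,Nakahira}. In both traditions composability is accompanied by substantial further structure. Here we keep only composability and continuous reversibility, and we find all solutions.

We begin with the history of the problem and state the classification. Next come the algebraic properties of a single state cone. We then show that an interaction forces first complex numbers and afterwards a Hilbert space, and we list the possible interactions. The result is applied to Zovko's interpretation of states as Minkowski currents. The last section discusses axiomatization and open problems.

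\section{Composability, the historical perspective}
Grgin and Petersen \cite{GP} studied algebras with a symmetric product $\sigma$ and a Lie product $\alpha$. They found that the products of a total system $T$ must be
\begin{equation}
\sigma_T=\sigma\ot\sigma'-a\,\alpha\ot\alpha',\qquad
\alpha_T=\alpha\ot\sigma'+\sigma\ot\alpha',
\label{comp}
\end{equation}
with $a\in\{1,0,-1\}$. This leads to quantal algebras. The central claim reviewed in \cite{Overview} is that, within this class, quantions are the unique structure joining quantum mechanics to a Minkowski cone, and that the cone has four dimensions. Kapustin \cite{Kapustin} and Moldoveanu \cite{M15} later refined the algebraic derivation. They still assume a product that turns observables into generators.

The probabilistic approach assumes no product. Hardy \cite{Hardy} used local tomography (a joint state is determined by local measurements) and continuous reversibility (pure states are related by continuous reversible motions). Reconstructions typically add a subspace axiom \cite{Hardy,MM}, a Jordan or homogeneous structure \cite{BW,BUW}, or purification \cite{CDP}. Nakahira \cite{Nakahira} recently showed that local tomography and essentially unique purification suffice.

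Short conjectured that local tomography and transitivity on pure states already force a subtheory of quantum mechanics \cite{Short}. The closest results known to us fix the local state space to be a ball. De la Torre, Masanes, Short and M\"uller \cite{Torre} treated qubits. Masanes, M\"uller, P\'erez-Garc\'ia and Augusiak \cite{MMPA} proved that two identical $d$-dimensional balls can interact only if $d=3$. Krumm and M\"uller \cite{KM} treated many balls with local group $SO(d)$. Below, both state spaces and both transitive local groups are arbitrary.

\subsection{Systems and composites}
A \emph{system} consists of the following data.
\begin{itemize}
\item A finite dimensional real vector space $V$ with a closed, pointed, generating convex cone $C$.
\item A functional $u$, strictly positive on $C\setminus\{0\}$. The states form $\Omega=\{v\in C:u(v)=1\}$.
\item A compact connected linear group $K$ that preserves $\Omega$ and is transitive on its extreme points, the pure states.
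\end{itemize}
Every element of the dual cone $C^*$ is, up to scale, a measurement outcome.

We consider two systems $A$ and $B$, and put a prime on the objects of $B$. A \emph{composite} is a system $T=(V\ot V',C_T,u\ot u',G)$ such that $G\supseteq K\ot K'$ and
\begin{equation}
v\ot v'\in C_T,\qquad e\ot e'\in C_T^*
\label{pos}
\end{equation}
for all $v\in C$, $v'\in C'$, $e\in C^*$, $e'\in C'^*$. It is \emph{interacting} if some element of $G$ is not a tensor product of two maps.

By Eq.~\ref{pos}, conditional states are states up to scale: $(e\ot1)C_T\subseteq C'$ and $(1\ot e')C_T\subseteq C$. It follows that a product $\omega\ot\omega'$ of pure states is pure. Indeed, any summand of it in $C_T$ lies in both $\omega\ot V'$ and $V\ot\omega'$. The pure states of $T$ are therefore the $G$-orbit of $\omega\ot\omega'$. Write $\Omega\boxtimes\Omega'$ for the convex hull of the product states. Without interaction, $\Omega_T=\Omega\boxtimes\Omega'$.

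\subsection{The three kinds of interaction}
For a cone $\Sigma$ in a complex Hilbert space $U$, let $D(\Sigma)$ be the convex hull of the projectors $\psi\psi^\dagger$ onto unit vectors of $\Sigma$. Thus $D(U)$ is the set of all density matrices.

We also need spinors \cite{Chevalley}. For odd $\nu\ge3$, take the Fock space of $(\nu-1)/2$ fermion modes $c_a$, with occupation basis $|I\rangle$. Let $\gamma_1,\dots,\gamma_{\nu-1}$ be the Majorana operators, $\gamma_\nu$ the parity, and $\Gamma$ the complex span of the $\gamma_i$. The products $\gamma_i\gamma_j$, $i\ne j$, generate $Spin(\nu)$. The \emph{pure spinors} are the multiples of the vectors in $Spin(\nu)\vac$. They also form the highest weight cone of $\Gamma+[\Gamma,\Gamma]\cong so(\nu+1,\CC)$, which acts in a half-spin representation. For $\nu=3$ and $\nu=5$ every vector is pure.

\stat{Theorem}{\it Let $T$ be an interacting composite of $A$ and $B$. There are Hilbert spaces $U,U'$ of dimensions $N,N'\ge2$ and linear identifications $V=\Herm(U)\ot V_0$, $V'=\Herm(U')\ot V_0'$ under which
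\begin{equation}
\Omega=D(\Sigma)\boxtimes\Omega_0,\quad
\Omega'=D(\Sigma')\boxtimes\Omega_0',\quad
\Omega_T=D(\Sigma_T)\boxtimes\Omega_0\boxtimes\Omega_0'.
\label{main}
\end{equation}
Here $\Omega_0,\Omega_0'$ are state spaces of systems, possibly single points. The group $G$ acts separately on the three factors of $\Omega_T$, and on the first by conjugation with a group $G_1$ of unitaries of $U\ot U'$. Up to exchanging $A$ and $B$, one of the following holds.
\begin{itemize}
\item[(I)] $\Sigma=U$, $\Sigma'=U'$, $\Sigma_T=U\ot U'$, and $G_1=SU(NN')$.
\item[(II)] $\Sigma=U$, $\Sigma'=U'$, and $NN'\ge8$. The local groups act as the compact symplectic groups of forms $\epsilon,\epsilon'$. The group $G_1=SO(NN')$ preserves the symmetric form $\epsilon\ot\epsilon'$, and $\Sigma_T$ is its null cone.
\item[(III)] $\Sigma,\Sigma'$ are the pure spinors of local groups $Spin(\nu),Spin(\nu')$, with $\nu$ odd, $\nu'\in\{3,5\}$ and $\nu+\nu'\ge10$. The group $G_1$ is $Spin(\nu+\nu')$ in a half-spin representation, with interaction generators $i\gamma_i\ot\gamma'_j$, and $\Sigma_T=\CC\,G_1(\vac\ot\vac)$.
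\end{itemize}
Conversely, each case occurs, with arbitrary systems as $\Omega_0$ and $\Omega_0'$.}
\medskip

The factors $\Omega_0,\Omega_0'$ are spectators, which can obviously be attached to any composite. Besides textbook Lie theory, the proof uses three published facts.

\stat{F1} An operator $x$ satisfies $e^{tx}C=C$ for all real $t$ if and only if $e(xv)=0$ whenever $v\in C$, $e\in C^*$ and $e(v)=0$ \cite{SV}.

\stat{F2} Let $\f s=\f k_{\f s}\oplus\f p_{\f s}$ be a Cartan decomposition of a noncompact simple real Lie algebra, and let $\f s_\theta$ be its highest restricted root space. If $\dim\f s_\theta\ge2$, then $\f s$ is a complex Lie algebra or one of $su^*(2k)$, $so(1,d)$ with $d\ge4$, $sp(p,q)$, $e_{6(-26)}$, $f_{4(-20)}$ \cite{Okuda}.

In these five cases $\dim\f k_{\f s}-\dim\f p_{\f s}$ equals $2k+1$, $d(d-3)/2$, $2(p-q)^2+p+q$, $26$ and $20$. So $\dim\f s_\theta\ge2$ implies
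\begin{equation}
r_{\f s}:=\dim\f k_{\f s}/\dim\f p_{\f s}\ \ge\ 1,
\label{ratio}
\end{equation}
with equality exactly when $\f s$ is complex.

\stat{F3} Suppose a proper closed connected subgroup of a compact connected simple Lie group is transitive on a flag manifold, that is, on a nonzero adjoint orbit. Then, up to coverings and automorphisms, it is one of the following \cite{Onishchik}: $Sp(m)\subset SU(2m)$ on $\CC P^{2m-1}$, $m\ge2$; $G_2\subset SO(7)$ on the quadric in $\CC P^6$; or $Spin(\nu)\subset Spin(\nu+1)$ on the rays of pure spinors, $\nu\ge7$ odd.

\section{Algebraic properties of state cones}
Fix one system. Let $\f k$ be the Lie algebra of $K$, and let $\f a$ be the Lie algebra of all linear automorphisms of $C$. For a Minkowski cone, $\f a$ consists of the Lorentz generators and the dilations.

Since $K$ is transitive, averaging over $K$ is the map $v\mapsto u(v)\mu$ for a single state $\mu$. Hence $\mu$ and $u$ are the only $K$-invariant vector and functional, up to scale. The state $\mu$ is interior, being the average of an interior state. Its stabilizer among the automorphisms of $C$ preserves the convex body $(C-\mu)\cap(\mu-C)$ and is therefore compact.

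\subsection{The automorphism algebra}
\stat{Lemma 1}{\it (i) Every Lie algebra $\f q$ with $\f k\subseteq\f q\subseteq\f a$ is reductive.

(ii) There is a decomposition $\f a=\RR1\oplus\f o\oplus\f p$, inducing a Cartan decomposition of $[\f a,\f a]$, with $\f k\subseteq\f o$ and $\f p=[\f o,\f p]$. For a suitable inner product, $\f o$ is antisymmetric, $\f p$ is symmetric, and $u=\langle\mu,\cdot\rangle$. Both maps $x\mapsto x\mu$ and $x\mapsto ux$ on $\f a$ have kernel $\f o$.}

\pf (i) By the theorems of Lie and Engel, the ideal $[\f q,\operatorname{rad}\f q]$ is strictly triangular in some basis. It is $K$-stable. For $x$ in this ideal and $j\ge1$, the operator $\int_K kx^jk^{-1}dk$ is therefore nilpotent. It has the eigenvector $\mu$ with eigenvalue $u(x^j\mu)$, so this number vanishes. Thus the polynomial curve $e^{tx}\mu$ stays in the compact set $\Omega$ and is constant. The nilpotent operator $x$ then belongs to the Lie algebra of a compact group, so $x=0$.

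(ii) The center of $\f a$ commutes with $K$ and preserves $\RR\mu$. It is therefore $\RR1\oplus\f z$ with $\f z\mu=0$. Choose a Cartan decomposition $[\f a,\f a]=\f o_1\oplus\f p$ such that $\f o_1$ contains the projection of $\f k$, and put $\f o=\f z\oplus\f o_1$. Elements of $\f k$ and $\f o$ are traceless, so $\f k\subseteq\f o$. The algebra $\f o+i\f p$ generates a relatively compact group on $V_\CC$. The real part of an invariant Hermitian form makes $\f o$ antisymmetric and $\f p$ symmetric.

Let $O\supseteq K$ be the closure of the group generated by $\f o$. The $O$-average of $\mu$ is nonzero and $K$-invariant, so $O$ fixes $\mu$. With the normalization $|\mu|=1$, invariance gives $u=\langle\mu,\cdot\rangle$. Finally, a symmetric element of $\f a$ that annihilates $\mu$ generates a relatively compact group, and so vanishes.\done

For a noncompact simple ideal $\f s$ of $\f a$ we take $\f k_{\f s}=\f s\cap\f o$ and $\f p_{\f s}=\f s\cap\f p$. Forms and functionals on an ideal are extended by zero on the complementary ideal.

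\subsection{Forms that measure the failure of products to close}
The Lie algebra $\f a$ need not be closed under operator products. Let $Q$ be the space of bilinear forms
\begin{equation}
h(x,y)=\ell(xy),\qquad x,y\in\f a,
\end{equation}
where $\ell$ is a linear functional on $\operatorname{End}V$ that vanishes on $\f a$. These forms are symmetric, and $Q$ is a module for the adjoint action of $\f a$. For $x\in\f a_\CC$, one has $x^2\in\f a_\CC$ exactly when $h(x,x)=0$ for all $h\in Q_\CC$.

For a pure state $\omega$ put $e_\omega=|\omega|^2u-\langle\omega,\cdot\rangle$. All pure states $\tilde\omega$ have the same length, so $e_\omega(\tilde\omega)=\frac12|\omega-\tilde\omega|^2$. Thus $e_\omega\in C^*$, and by F1 the form $h_\omega(x,y)=e_\omega(xy\omega)$ belongs to $Q$. The vector $e^{tx}\omega$ is a multiple of a pure state. Differentiating $e_\omega(e^{tx}\omega)$ twice therefore gives
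\begin{equation}
h_\omega(x,x)=|x\omega-u(x\omega)\omega|^2 .
\label{hess}
\end{equation}
If this vanishes for all $\omega$, every pure state is an eigenvector of $x$. The pure states are connected and span $V$, so $x$ is then a scalar. Hence the average $\bar h\in Q$ of the $h_\omega$ is positive definite on $\f o\oplus\f p$.

\stat{Lemma 2}{\it Let $\f s$ be a noncompact simple ideal of $\f a$, with Killing form $\kappa$.

(i) If $\dim\f s_\theta=1$, the functionals $\eta\in\f s^*$ with $\eta\ot\eta\in Q$ span $\f s^*$.

(ii) $Q$ contains the form $h_{\f s}=r_{\f s}\,\kappa|_{\f p_{\f s}}\oplus(-\kappa)|_{\f k_{\f s}}$.

(iii) Let $\f t_1\ne\f t_2$ be simple ideals of $\f a_\CC$, each lying in the complexification of a noncompact simple ideal. Then $\xi\ot\zeta+\zeta\ot\xi\in Q_\CC$ for all $\xi\in\f t_1^*$ and $\zeta\in\f t_2^*$.}

\pf (i) Take $H\in\f p_{\f s}$ in the open positive Weyl chamber. The largest eigenvalue of $\operatorname{ad}H$ on $\f a$ is $\theta(H)$, with eigenspace $\f s_\theta$. As $t\to\infty$,
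\[
e^{-2t\theta(H)}\,\bar h(e^{t\operatorname{ad}H}x,e^{t\operatorname{ad}H}y)\longrightarrow\bar h(x_\theta,y_\theta),
\]
where $x_\theta$ is the component in $\f s_\theta$. The limit lies in $Q$ and equals $\eta\ot\eta$ for some $\eta\ne0$. The conjugates of $\eta$ span the irreducible module $\f s^*$.

(ii) Consider $\pi(x,y)=u(xy\mu)$. By Lemma 1, $u(x\mu)=0$ for $x\in[\f a,\f a]$. So $\pi$ is symmetric, and for $z\in\f s$ the functional $F\mapsto u([z,F]\mu)$ vanishes on $\f a$. This says that $z\cdot\pi\in Q$. By complete reducibility, $\pi-\pi_0\in Q$, where $\pi_0$ is the $\f s$-invariant component of $\pi$.

We compute $\pi-\pi_0$. If $y$ commutes with $\f s$, the functional $\pi(\cdot,y)$ on $\f s$ vanishes on $\f k_{\f s}$ and is $\f k_{\f s}$-invariant, so it is zero. Hence $\pi-\pi_0$ is supported on $\f s$. Since $\f p_{\f s}$ is irreducible under $\f k_{\f s}$, Lemma 1 gives $\pi|_{\f s}=\beta\,\kappa(\Pi\,\cdot,\cdot)$, with $\beta>0$ and $\Pi$ the projection onto $\f p_{\f s}$. The invariant component of $\Pi$ is its trace-orthogonal projection onto the commutant of $\operatorname{ad}\f s$. This commutant is $\RR$, or $\RR+\RR J$ when $\f s$ has a complex structure $J$. In the latter case $J$ exchanges $\f k_{\f s}$ and $\f p_{\f s}$, so $\tr J\Pi=\tr J=0$. In both cases the component is the scalar $\dim\f p_{\f s}/\dim\f s$. Therefore $\pi-\pi_0=\beta h_{\f s}/(1+r_{\f s})$.

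(iii) By Lemma 1, $V_\CC$ is a direct sum of irreducible $\f a_\CC$-modules. The components of $\mu$ are $K$-invariant, so $\mu$ lies in one summand. That summand is a tensor product of modules of the simple ideals. Neither $\f t_i$ annihilates $\mu$, since otherwise its conjugate, and hence a noncompact real ideal, would do so. Thus the products $\f t_1\f t_2$ are not all zero, and they span a copy of the irreducible module $\f t_1\ot\f t_2$. This module does not occur in $\f a_\CC$, so some $h\in Q_\CC$ is nonzero on $\f t_1\times\f t_2$. The irreducible module $\f t_1^*\ot\f t_2^*$ occurs only once among the symmetric forms on $\f a_\CC$. Hence $Q_\CC$ contains all of it.\done

\section{Interaction: the origin of complex numbers}
Let $T$ be an interacting composite and $\f g$ the Lie algebra of $G$. Every statement below also holds with $A$ and $B$ exchanged. The idea of expanding a vanishing probability to first and second order in time comes from \cite{Torre,MMPA}.

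\subsection{The generators of a composite}
Let $X\in\f g$, and take $v,v',e,e'$ as in Eq.~\ref{pos} with $e(v)=0$. The function $(e\ot e')e^{tX}(v\ot v')$ is non-negative and vanishes at $t=0$, so its derivative vanishes there. By F1, the operator $(1\ot e')X(\,\cdot\ot v')$ lies in $\f a$. Together with the same argument for $B$, this gives
\begin{equation}
\f g\subseteq\f a\ot\f a'.
\end{equation}
Write $X=\sum x_a\ot y_a$ and $\tilde X=\sum\tilde x_b\ot\tilde y_b$ for two elements of $\f g$. If $\ell$ vanishes on $\f a$, then $(\ell\ot1)[X,\tilde X]=0$. In other words,
\begin{equation}
\sum_{a,b}h(x_a,\tilde x_b)\,[y_a,\tilde y_b]=0\qquad\text{for all }h\in Q.
\label{key}
\end{equation}
This identity extends to the complexifications. It replaces the postulated two-product structure.

Let $E,E'$ denote averaging over conjugation by $K,K'$, and define the interaction space $\f i=(1-E)(1-E')\f g$. It is a $K\times K'$-submodule of $\f g$ with
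\begin{equation}
\f i=[\f k\ot1,\f i]=[1\ot\f k',\f i]\subseteq[\f a,\f a]\ot[\f a',\f a'].
\label{int}
\end{equation}

\stat{Lemma 3}{\it Every element of $\f g$ is the sum of an element of $\f i$ and an element of $\f o\ot1+1\ot\f o'$. In particular $\f i\ne0$.}

\pf By symmetry it suffices to show that any $X\in\f g$ commuting with $K$ lies in $\f o\ot1+1\ot\f o'$. An element of $\f a$ that commutes with $K$ preserves $\RR\mu$, so it lies in $\RR1\oplus\f o$. Thus
\[
X=1\ot y_0+\sum_{a\ge1}z_a\ot y_a,\qquad z_a\in\f o,\quad\tr z_az_b=-\delta_{ab}.
\]
Fix a pure state $\omega'$. By transitivity there is $z'\in\f k'$ with $(y_0-z')\omega'\in\RR\omega'$, so $h_{\omega'}(y_0-z',\cdot)=0$. Put $X_1=X-1\ot z'\in\f g$. For $v\in C$ and $e\in C^*$, the function $(e\ot e_{\omega'})e^{tX_1}(v\ot\omega')$ has a minimum at $t=0$. Its second derivative shows that
\[
\Phi=\sum_{a,b\ge1}h_{\omega'}(y_a,y_b)\,z_az_b
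\]
maps $C$ into $C$. But $u\Phi=0$, so $\Phi=0$. Taking the trace gives $h_{\omega'}(y_a,y_a)=0$ for $a\ge1$. As $\omega'$ was arbitrary, these $y_a$ are scalars. Finally, $(u\ot u')X=0$ gives $y_0\in\f o'$.\done

Call a simple ideal $\f s\subseteq\f a$ \emph{active} if $\f i$ has a nonzero projection to $\f s\ot\f a'$, and likewise for $B$.

\stat{Lemma 4}{\it Every active ideal is a complex simple Lie algebra.}

\pf Let $\kappa'$ be the Killing form of a simple ideal $\f s'\subseteq\f a'$. Pairing Eq.~\ref{key} with $z\in\f k'$ gives $(h\ot\kappa')([1\ot z,X],\tilde X)=0$. By Eq.~\ref{int},
\begin{equation}
(h\ot\kappa')(X,X)=0\qquad(X\in\f i,\ h\in Q).
\label{balance}
\end{equation}
If $\f s'$ is compact, $\bar h\ot\kappa'$ is definite on $[\f a,\f a]\ot\f s'$. So compact ideals are not active.

Next let $\f s$ be noncompact with $\dim\f s_\theta=1$, and take $\eta$ as in Lemma 2(i). By Eq.~\ref{key}, $M=(\eta\ot1)\f i$ is abelian. It is an ideal of the Lie algebra $\f k'+M$, and hence is central by Lemma 1(i). Then $M=[\f k',M]=0$. These $\eta$ span $\f s^*$, so $\f s$ is not active. Thus Eq.~\ref{ratio} holds for all active ideals.

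Suppose now that $X\in\f i$ has a nonzero component in $\f s\ot\f s'$. Split that component by the two Cartan decompositions. Let $n_{kk},n_{kp},n_{pk},n_{pp}$ be the squared Killing norms of its four parts. Lemma 1(ii) and $(u\ot u')X=0$ give $n_{pp}=0$. Eq.~\ref{balance} with $h=h_{\f s}$, and its mirror image, read
\begin{equation}
n_{kp}=r_{\f s}\,n_{pk}+n_{kk},\qquad n_{pk}=r_{\f s'}\,n_{kp}+n_{kk}.
\end{equation}
Their sum is $(r_{\f s}-1)n_{pk}+(r_{\f s'}-1)n_{kp}+2n_{kk}=0$, and each term is non-negative. So $n_{kk}=0$, both $n_{kp}$ and $n_{pk}$ are positive, and $r_{\f s}=r_{\f s'}=1$. Now apply F2.\done

For self-dual homogeneous cones, a complex structure of this kind is the orientation postulated by Connes \cite{Connes}. Here it is forced by the interaction.

\subsection{Pairing of the active ideals}
For an active $\f s$ we have $\f s_\CC=\f t\oplus\bar{\f t}$. Each half is isomorphic to $(\f k_{\f s})_\CC$ as a $K$-module. Define $m:V\to\f p_{\f s}\cong\f k_{\f s}$ by $\kappa(m(v),x)=u(xv)$ for $x\in\f p_{\f s}$. This map is nonzero and $O$-equivariant. The pure states are a single orbit of both $K$ and $O$. Their image is therefore a nonzero adjoint orbit on which $K$ is transitive.

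By F3, $\f t=\f l\oplus\f m$, where $\f l$ is the complexified image of $\f k$, and $(\f t,\f l)$ is one of
\begin{equation}
(\f t,\f t),\qquad(sl_{N},sp_{N}),\qquad(so_7,g_2),\qquad(so_{\nu+1},so_\nu).
\label{pairs}
\end{equation}
Here $N\ge4$ is even and $\nu\ge7$ is odd. In the first case $\f m=0$. Otherwise $\f m$ is $\Lambda^2_0\CC^N$, $\CC^7$ or $\CC^\nu$, which is irreducible, nontrivial and inequivalent to $\f l$. Call $\f l$, and $\f m$ when nonzero, the \emph{summands} of $\f t$. For any summands $\f d_1,\f d_2$, equal or not, $[\f d_1,\f d_2]\ne0$. (If $[\f m,\f m]$ vanished, $\f m$ would be an ideal of $\f t$.)

Call simple ideals $\f t\subseteq\f a_\CC$ and $\f t'\subseteq\f a'_\CC$ \emph{linked} if $\f i_\CC$ has a nonzero projection to $\f t\ot\f t'$. As there are no multiplicities, this projection is a sum of products $\f d\ot\f d'$ of summands.

\stat{Lemma 5}{\it Each ideal is linked to at most one other. If $\f t$ is linked, every irreducible $\f t$-submodule of $V_\CC$ has a highest weight that is zero or fundamental.}

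\pf Suppose $\f t_1\ne\f t_2$ are both linked to $\f t'$. Consider an irreducible $K\times K'$-submodule of $\f i_\CC$ with nonzero projection to $(\f t_1\oplus\f t_2)\ot\f t'$. It has the form $W\ot\f d'$, with $\f d'$ a summand of $\f t'$. Its two projections are $w\ot y\mapsto\varphi_i(w)\ot y$, where each $\varphi_i:W\to\f t_i$ is zero or injective. Take two such submodules, and elements $y,\tilde y$ of their second factors with $[y,\tilde y]\ne0$. Lemma 2(iii) and the $\f t'$-component of Eq.~\ref{key} give
\[
\varphi_1(w)\ot\tilde\varphi_2(\tilde w)+\tilde\varphi_1(\tilde w)\ot\varphi_2(w)=0 .
\]
Choose the first submodule with $\varphi_1\ne0$. Taking the second equal to it, and $\tilde w=w$, shows $\varphi_2=0$. Taking the second with $\tilde\varphi_2\ne0$ then gives a contradiction.

Now let $\f t$ be linked to $\f t'$, with $\f d\ot\f d'$ in the projection. By the first part, the $\f t'$-component of Eq.~\ref{key} involves only $\f t\ot\f t'$. It gives $h(x,x)[y,\tilde y]=0$ for $x\in\f d$, $y,\tilde y\in\f d'$ and $h\in Q_\CC$. Hence $x^2\in\f a_\CC$ for all $x\in\f d$.

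So $\{x\in\f t:x^2\in\f a_\CC\}$ is a nonzero algebraic cone invariant under the adjoint group. By Borel's fixed point theorem it contains a highest root vector $x_\theta$. The square $x_\theta^2$ has weight $2\theta$, which is not a root, so $x_\theta^2=0$. Every highest weight $\lambda$ in $V_\CC$ therefore satisfies $\lambda(\theta^\vee)\le1$. Since $\theta^\vee$ is a positive integer combination of all simple coroots, $\lambda$ is zero or fundamental.\done

\section{Interaction: the origin of Hilbert space}
\subsection{The wave functions}
Complex conjugation preserves links. By Lemma 5 the active ideals therefore come in pairs $(\f s_j,\f s_j')$, $j=1,\dots,p$. Name their halves so that $\f t_j$ is linked to $\f t_j'$. Write $\f a=\f s\oplus\f b$, where now $\f s=\bigoplus_j\f s_j$ and $\f b$ is the complementary ideal.

\stat{Lemma 6}{\it There are fundamental modules $U_j$ of $\f t_j$ such that, with $U=\bigotimes_jU_j$,
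\[
V=\Herm(U)\ot V_0,\qquad u=\tr\ot u_0,\qquad\Omega=D(\Sigma)\boxtimes\Omega_0 .
\]
An element $x\in\f s$ acts by $\rho\mapsto x\rho+\rho x^\dagger$, and $\f b$ acts on $V_0$. The cone $\Sigma$ consists of the products of vectors in the highest weight cones $\Sigma_j\subseteq U_j$. The set $\Omega_0$ is the state space of a system.}

\pf We contract a state to a highest weight vector, as in Vinberg's theory of invariant cones \cite{Vinberg}. Decompose $V_\CC$ into irreducible $\f s_\CC$-modules $U_\lambda\ot\bar U_{\tilde\lambda}$. On a maximal abelian subspace of $\f p\cap\f s$, such a module has highest weight $\lambda+\tilde\lambda$. Choose a strictly dominant $H$ in this subspace that separates the weights of $V$, and let $V_+$ be its top eigenspace. Some pure state $\omega$ has a nonzero component in $V_+$. After normalization, $e^{tH}\omega$ converges to a pure state $\omega_+\in V_+$.

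Let $S,S_{\f b}$ be the connected groups of $\f s,\f b$. Their product contains $K$ and the dilations, so $SS_{\f b}\,\omega_+$ is the set of nonzero vectors on extreme rays. Since $S_{\f b}$ preserves $V_+$, the set $SV_+$ spans $V$. Hence $V_+$ has a nonzero projection to every irreducible module in the decomposition, and $\lambda+\tilde\lambda$ is the same for all of them.

One of these modules contains a nonzero vector annihilated by $\f o\cap\f s$, namely a component of $\mu$. For that module $\lambda=\tilde\lambda=\lambda_0$, by Schur's lemma. So $\lambda+\tilde\lambda=2\lambda_0$ for all of them. On each $\f t_j$ the three weights are zero or fundamental by Lemma 5. This forces $\lambda=\tilde\lambda=\lambda_0$. The weight $\lambda_0$ is nonzero on each $\f t_j$, because $\f s_j$ acts nontrivially.

Thus $V=\Herm(U)\ot V_0$ with $U=U_{\lambda_0}$. We give $U$ an inner product invariant under $\f o\cap\f s$, so that $u=\tr\ot u_0$. Now $\omega_+=\psi\psi^\dagger\ot v_0$ with $\psi$ of highest weight. Its orbit shows that $\Omega=D(\Sigma)\boxtimes\Omega_0$, where $\Omega_0$ is the convex hull of $\{v\in S_{\f b}v_0:u_0(v)=1\}$. The group $K$ acts factor by factor and is transitive on this last set.\done

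Apply Lemma 6 to both systems. An element of $\f i$ acts on $\Herm(U\ot U')$ as $\rho\mapsto L\rho+\rho L^\dagger$, where $L=\sum_jL_j$ and $L_j\in\f t_j\ot\f t_j'$. It acts trivially on the spectators. Conservation of the trace gives $L_j^\dagger=-L_j$.

By Lemma 3, $G$ therefore acts by a connected group $G_j$ of unitaries on each $U_j\ot U_j'$, and separately on the spectators. The pure states of $T$ have the form $\Psi\Psi^\dagger\ot v\ot v'$ with $\Psi=\bigotimes_j\Psi_j$. Let $\f h_j\subseteq sl(U_j\ot U_j')$ be the complexified Lie algebra of $G_j$. It contains a product $\f d\ot\f d'$ of summands.

For $\phi\in U$, the functional $\tr(\phi\phi^\dagger\,\cdot)\ot u_0$ lies in $C^*$. The resulting conditional state of $B$ is $\chi\chi^\dagger\ot v'$ with $\chi=(\phi^\dagger\ot1)\Psi$. A rank one operator is a sum of positive operators only if these are proportional to it. Hence, for all $\phi\in U$ and $\phi'\in U'$,
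\begin{equation}
(\phi^\dagger\ot1)\Psi\in\Sigma',\qquad(1\ot\phi'^\dagger)\Psi\in\Sigma .
\label{steer}
\end{equation}

\stat{Lemma 7}{\it There is only one pair: $p=1$.}

\pf Take a nonzero $x\ot y\in\f d\ot\f d'\subseteq\f h_j$. The rays of $\Sigma_j$ form a connected spanning set, so some $\psi\in\Sigma_j$ is not an eigenvector of $x$. Choose $\psi'$ likewise for $y$. Then $x\psi\ot y\psi'\notin\psi\ot U_j'+U_j\ot\psi'$, so the $G_j$-orbit of $\psi\ot\psi'$ does not consist of product vectors.

By analyticity, $\Psi_j$ is entangled on a dense open set of pure states of $T$. Choose a pure state with every $\Psi_j$ entangled. The vectors $(\phi^\dagger\ot1)\Psi$ then fill a tensor product of subspaces of the $U_j'$, each of dimension at least two. If $p\ge2$, some of these vectors are not products, contrary to Eq.~\ref{steer}.\done

\subsection{The possible generators}
We drop the index $j$. The Lie algebra $\f h$ satisfies
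\[
\f l\ot1+1\ot\f l'\ \subseteq\ \f h\ \subseteq\ \f t\ot1+1\ot\f t'+\f t\ot\f t'.
\]
The right side has no multiplicities under $K\times K'$, so $\f h$ is a sum of its irreducible pieces. For a summand $\f d$, let $\f d^{(2)}$ be the span of the traceless parts of the operators $x^2$ on $U$, with $x\in\f d$. We have $[x\ot y,x\ot\tilde y]=x^2\ot[y,\tilde y]$. So $\f d\ot\f d'\subseteq\f h$ requires $\f d^{(2)}\subseteq\f t$.

Consider the cases of Eq.~\ref{pairs}. The group $K$ is transitive on the rays of $\Sigma$. In the last three cases F3 therefore identifies the fundamental module $U$ as $\CC^N$, $\CC^7$ and the spinor module.
\begin{itemize}
\item If $\f l=\f t$, then $\f d=\f t$. So $\CC+\f t$ is closed under commutators and anticommutators. By Burnside's theorem $\f t=sl(U)$, and $\Sigma=U$. We call this type \emph{unitary} for $N\ge3$ and count $N=2$ as symplectic.
\item In the \emph{symplectic} type, $\Sigma=U$. The spaces $\f l$ and $\CC+\f m$ consist of the operators that are skew and self-adjoint for $\epsilon$, so $\f d^{(2)}$ is $0$ or $\f m$. The matrices $\operatorname{diag}(b,-b)\in\f l$ give $\f l^{(2)}=\f m$. The traceless matrices $\operatorname{diag}(b,b)\in\f m$ give $\f m^{(2)}=\f m$ for $N\ge6$. For $N=2$, $\f l$ is the space $\Gamma$ with $\nu=3$. For $N=4$, $\f m$ is the space $\Gamma$ with $\nu=5$. In both cases $\Gamma^{(2)}=0$.
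\item The case $g_2$ is impossible. For $x\in\f d\subset so_7$, the matrix $x^2$ is symmetric and lies in $\CC+so_7$, so it is a scalar. Since $\det x=0$, we get $x^2=0$. But $\f d$ contains nonzero real antisymmetric matrices.
\item In the \emph{spinor} type, $\nu\ge7$ and $\f m=\Gamma$, so $\f m^{(2)}=0$. The summand $\f l$ cannot occur as $\f d$. Indeed, $(\gamma_1\gamma_2+\gamma_3\gamma_4)^2=-2+2\gamma_1\gamma_2\gamma_3\gamma_4$ is not in $\CC+\f t$.
\end{itemize}
In the surviving types $[\f d,\f d]=\f l$, and $\f d^{(2)}=0$ exactly when $\f d$ is a space $\Gamma$. We obtain the rule
\begin{equation}
\f d\ot\f d'\subseteq\f h\quad\Longrightarrow\quad\f d^{(2)}\ot\f l'+\f l\ot\f d'^{(2)}\subseteq\f h .
\label{rule}
\end{equation}

\emph{First case: some piece $\f d\ot\f d'$ of $\f h$ is not of the form $\Gamma\ot\Gamma'$.} Say $\f d^{(2)}\ne0$. Then $A$ is not of spinor type. Neither is $B$, since $\f d^{(2)}\ot\f l'\subseteq\f h$.

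If one side is unitary, call it $A$. Eq.~\ref{rule} gives $\f l\ot\f l'$ and then $\f l\ot\f l'^{(2)}$. So $\f h$ contains $\f t\ot\f t'$, which generates $sl(NN')$. This is (I).

If both sides are symplectic, then $N\ge4$, and Eq.~\ref{rule} gives $\f m\ot\f l'$ and then $\f l\ot\f m'$. Thus $\f h$ contains
\[
\f l\ot(\CC+\f m')+(\CC+\f m)\ot\f l'=so(U\ot U',\epsilon\ot\epsilon').
\]
The complement of $so$ in $sl$ is an irreducible $so$-module, so $\f h$ is $sl$ or $so$. Product vectors are null, and $SO(NN')$ is transitive on null rays. This gives (I) or (II).

\emph{Second case: the only piece of $\f h$ in $\f t\ot\f t'$ is $\Gamma\ot\Gamma'$.} For $\nu\ge5$ the piece $\f m\ot1=\Gamma\ot1$ is absent, since it would generate $\f l\ot\Gamma'$. The same holds for $B$. Hence
\[
\f h=\f l\ot1+1\ot\f l'+\Gamma\ot\Gamma'\cong so(\nu+\nu',\CC),
\]
as follows from $[\gamma_i\ot\gamma_k',\gamma_j\ot\gamma_l']=\delta_{kl}[\gamma_i,\gamma_j]\ot1+\delta_{ij}\,1\ot[\gamma_k',\gamma_l']$. Take $\nu\ge\nu'$. The pair $(3,3)$ is (I), the pair $(5,3)$ is (II), and the other pairs with $\nu'\le5$ are (III).

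It remains to exclude $\nu'\ge7$. The second condition in Eq.~\ref{steer} is complex algebraic in $\Psi$. It therefore holds on the orbit of $\vac\ot\vac$ under the complexified group. That orbit contains
\[
\exp\Big(\sum_{a=1}^3c_a^\dagger\ot c_a'^\dagger\Big)\vac\ot\vac=\sum_{I\subseteq\{1,2,3\}}|I\rangle\ot|I\rangle .
\]
So $\vac+|123\rangle$ would be a pure spinor. Its annihilator in $\Gamma$ is spanned by the $c_a$ with $a>3$. The annihilator of a nonzero pure spinor has dimension $(\nu-1)/2$, as for $\vac$. This is a contradiction.

In all cases the Lie algebra of $G_1$ is simple. The elements of $\f g$ that act trivially on the spectators form an ideal in it, and this ideal contains $\f i\ne0$. So $G$ contains $G_1$ acting on the first factor alone. Since $K\ot K'$ is transitive on pure product states, Eq.~\ref{main} follows.

\subsection{Existence}
Take the local groups to be $SU(N),SU(N')$ in (I), and as stated in (II) and (III). Multiply these groups and $G_1$ by the groups of the spectators. In each case $\Sigma_T$ is a single orbit of rays and contains the products of vectors of $\Sigma$ and $\Sigma'$. Only the positivity of $e\ot e'$ needs proof. Evaluating $e,e'$ on the states of the spectators reduces this to the situation without spectators.

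In all three cases $\Sigma'=U'$, so $C'^*$ is generated by the rank one projectors. It thus suffices to show $(1\ot\phi'^\dagger)\Psi\in\Sigma$ for $\Psi\in\Sigma_T$. In (I) and (II) this is trivial.

In (III) it is a version of the familiar fact that fermionic Gaussian measurements preserve Gaussian states \cite{Bravyi}. By local transitivity we may take $\phi'=\vac$. The element $\sum_a(\frac12-c_a'^\dagger c_a')$ of $\f l'$ has top eigenspace $U\ot\vac$. It splits $\f h$ as $\f h_-\oplus\f h_0\oplus\f h_+$ by the sign of its adjoint eigenvalues. Products $g_-g_0g_+$ of elements of the three corresponding groups are dense in the complexification of $G_1$. The component of $g_-g_0g_+(\vac\ot\vac)$ in the top eigenspace is $g_0(\vac\ot\vac)$. Now $\f h_0$ is spanned by $\f l\ot1$, $\Gamma\ot\gamma'_{\nu'}$ and a subalgebra of $1\ot\f l'$. It acts on $U\ot\vac$ through $\CC+\f t$. So this component lies in $\Sigma\ot\vac$, which is closed. The Theorem is proved.

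\section{Zovko interpretation and the number of dimensions}
In Zovko's interpretation a quantion $q$ defines a future oriented current $q^\dagger q$ \cite{Overview}. We can now reverse the logic. Assume only that the states of a system are future oriented vectors, in any number of dimensions.

\stat{Corollary 1}{\it Let the cone of $A$ be the closed future cone of $\RR^{1,d}$. If $A$ has an interacting composite with any system $B$, then $d=3$. The space $V$ is that of the real quantions $\Herm(\CC^2)$, the cone is $\{q^\dagger q:q\in M_2(\CC)\}$, and the Minkowski form is a multiple of the determinant.}

\pf Put $n_0=\dim V_0$. The pure states form a sphere of dimension $\dim V-2=N^2n_0-2$. By Eq.~\ref{main}, this dimension is at most $(2N-2)+(n_0-1)$. So $(N^2-1)n_0\le2N-1$, which forces $N=2$ and $n_0=1$. Thus $C$ is the cone of positive $2\times2$ matrices.\done

Unlike the argument reviewed in \cite{Overview}, this uses neither a quantal algebra nor internal complexification. Unlike \cite{MMPA}, it places no condition on the shape or dimension of the partner.

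The non-standard composites also cannot be detected in a Bell test between $A$ and $B$.

\stat{Corollary 2}{\it In every composite, the statistics of local measurements on $A$ and $B$ can be reproduced in standard quantum mechanics.}

\pf This is clear without interaction. Otherwise, by convexity, we may take a pure state and discard the spectators. Since $\Sigma'=U'$, the measurements on $B$ are positive operator valued. Each measurement on $A$ decomposes the reduced density matrix of $B$ into positive operators. All such decompositions are produced by quantum measurements on one purification \cite{HJW}.\done

\section{Discussions and open problems}
The Theorem answers Short's question for two systems with connected groups and unrestricted measurements. Apart from spectators, all states and reversible maps are quantum states and unitary maps, and all Bell correlations are quantum. The stronger statement that only full quantum systems can interact is false. In (III) with $\nu\ge7$ and $\nu'=3$, a system that is not a full quantum system becomes reversibly entangled with a qubit. Fermionic Gaussian states are well known. What is new here is their place in a complete list of composites.

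The result has limits. It assumes positivity and finite dimension, so it says nothing about the indefinite quantal algebras or the classical Poisson algebras of \cite{Overview}. Corollary 1 concerns the cone of states, and identifying it with the light cone of space-time remains a physical interpretation. Disconnected groups and restricted measurements are not treated. For many systems the Theorem applies to each division into two parts that are themselves systems. It does not cover many-body interactions without this property, which \cite{KM} treats for balls.

\subsection{Axiomatization of quantum mechanics}
The composability principle asks that the total system can interact again. This requirement removes (II) and (III). Call a system \emph{prime} if its state space is not a $\boxtimes$ product of two state spaces of systems, each with more than one point.

Full quantum systems are prime. Indeed, on a nontrivial product take pure states $\omega_1\ne\omega_2$ and $\omega_1'\ne\omega_2'$. The non-negative functional $e_{\omega_1}\ot e_{\omega_2'}+e_{\omega_2}\ot e_{\omega_1'}$ vanishes on exactly two pure states. No positive operator does this.

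\stat{Corollary 3}{\it Consider a class of prime systems in which any two members, equal or not, have an interacting composite that belongs to the class. Then every member has the state space $D(U)$ of a complex Hilbert space, and all these composites are of type (I).}

\pf Primality removes the spectators. In each case of the Theorem one of the two parts has a full quantum state space. Composing a member with itself shows that every member has one. In particular, the pure states of a composite in the class form a manifold of dimension $2NN'-2$. In (II) and (III) the rays of $\Sigma_T$ form a proper subvariety of $\CC P^{NN'-1}$, whose dimension is smaller.\done

In such a class the observables are Hermitian matrices. They carry the products $f\sigma g=(fg+gf)/2$ and $f\alpha g=(fg-gf)/2i$. These satisfy the Jacobi, Leibniz and Petersen identities of a quantal algebra, and they compose by Eq.~\ref{comp} with $a=1$. The two products, which the quantionic program takes as a postulate, thus follow from composability and continuous reversibility.

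\end{document}
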